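\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Two membranes with different operators]{Optimal regularity for the two membranes problem with different operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R35, 35B65, 35J88}
\keywords{two membranes problem, optimal regularity, Dini continuity, Campanato's approach, monotonicity formula.}

\begin{abstract}
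We prove interior $C^{1,1}$ estimates for the planar two membranes problem with two different second-order elliptic operators and Dini continuous forces. The operators have constant coefficients and need not be close to each other. This answers a question of Caffarelli, De Silva, and Savin. As an application, we show that the blow-up at each free boundary point is unique, and that the free boundary is a $C^1$ curve near every point at which the blow-up is not a pair of polynomials.
\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper determines the optimal regularity of two elastic membranes of different materials which are not allowed to cross. The model for our result is the classical obstacle problem $\Delta w=f1_{\{w>0\}}$, $w\ge0$. If $f$ is Dini continuous, then $D^2w$ is locally bounded, although in general it jumps across the free boundary. See \cite{Fr72,Ca98,Mo09,ALS13}.

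We seek the same bound for a system. Let $A_1,A_2$ be constant, symmetric, positive definite $2\times2$ matrices, and let $L_k=A_k^{ij}D_{ij}$. We consider local minimizers $U=(u_1,u_2)$ of
$$
\sum_{k=1}^2\int\Big(\frac12A_k\nabla u_k\cdot\nabla u_k+f_ku_k\Big)\,dx
\quad\text{under the constraint}\quad u_1\ge u_2 .
$$
With $w=u_1-u_2$, the Euler--Lagrange system reads
\begin{equation}\label{system}
L_1u_1=f_1-\mu,\quad L_2u_2=f_2+\mu,\quad w\ge0,\quad \mu\ge0,\quad \mu w=0,
\end{equation}
where $\mu$ is the contact pressure.

The problem was introduced by Vergara Caffarelli \cite{VC71}. If $A_2$ is a multiple of $A_1$, then $w$ solves the classical obstacle problem and nothing new occurs. Silvestre \cite{Si05} proved $C^{1,1}$ regularity for two membranes governed by the same nonlinear operator, by reduction to an obstacle problem for the linearized operator. Several membranes with a common operator were studied in \cite{ARS05,SY19}, and a non-variational version of the problem in \cite{CDV18}.

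For non-proportional matrices this reduction fails. Off the contact set, $w$ satisfies an equation of order four. One may instead eliminate $u_1$ and $u_2$ in favor of $\mu$. This gives an obstacle problem for the operator with symbol
\begin{equation}\label{symbol}
\frac{(A_1\xi\cdot\xi)(A_2\xi\cdot\xi)}{(A_1+A_2)\xi\cdot\xi},
\end{equation}
which is non-local and has no maximum principle. Thus neither the classical theory nor the theory of obstacle problems for L\'evy operators \cite{CRS17,RW23,RW24} applies.

The work closest to ours is that of Caffarelli, De Silva, and Savin \cite{CDS17}. They proved H\"older continuity for a large class of pairs of operators, local or not, and $C^{1,\gamma}$ regularity when the two operators have different orders. They also obtained the optimal regularity when, in addition, the operator of lower order is a fractional Laplacian. They left the case of equal orders open, and pointed out that the optimal regularity is a difficult problem already in the plane for $\Delta$ and $D_{11}+2D_{22}$. To our knowledge it has not been determined since. We solve this problem for every pair of constant coefficient operators in the plane.

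We need some notation. A \emph{solution} in an open set, with forces $f=(f_1,f_2)$, is a pair $U\in W^1_{2,\text{loc}}$ such that $u_1\ge u_2$ and
\begin{equation}\label{VI}
\sum_{k=1}^2\int\big(A_k\nabla u_k\cdot\nabla\zeta_k+f_k\zeta_k\big)\,dx\ge0
\end{equation}
for all compactly supported $\zeta_1,\zeta_2\in W^1_2$ with $u_1+\zeta_1\ge u_2+\zeta_2$. We write $\Omega=\{w>0\}$ and $\Sigma=\{w=0\}$. The modulus of continuity of $f$ is denoted by $\omega_f$, and $f$ is Dini continuous if $\int_0^1\omega_f(r)\,dr/r<\infty$. From now on, $A_1$ and $A_2$ are not proportional.

Our main result is the following.

\begin{theorem}[Optimal regularity]\label{thm1}
Let $U\in L_2(B_1)$ be a solution in $B_1\subset\bR^2$ with Dini continuous forces. Then $u_1,u_2\in C^{1,1}_{\text{loc}}(B_1)$ and
\begin{equation}\label{main}
\|U\|_{C^{1,1}(B_{1/2})}\le N\Big(\|U\|_{L_2(B_1)}+\|f\|_{L_\infty(B_1)}+\int_0^1\frac{\omega_f(r)}r\,dr\Big),
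\end{equation}
where $N=N(A_1,A_2)$.
\end{theorem}

The proof also describes the solution near the free boundary.

\begin{theorem}[Blow-ups and the free boundary]\label{thm2}
Let $U$ be as in Theorem \ref{thm1} and $x_0\in\partial\Omega\cap B_1$. Then the functions
$$
r^{-2}\big(u_k(x_0+rx)-u_k(x_0)-rx\cdot\nabla u_k(x_0)\big),\quad k=1,2,
$$
converge in $C^1_{\text{loc}}(\bR^2)$ as $r\to0$, and exactly one of the following holds.

i) Both limits are quadratic forms.

ii) There are $c>0$ and a unit vector $\nu$ such that
$$
w(x_0+x)=c(x\cdot\nu)_+^2+o(|x|^2).
$$
In this case, near $x_0$ the set $\Omega$ is the region on one side of a $C^1$ curve, and every point of this curve is again of type ii).
\end{theorem}

Our treatment of Dini forces is in the style of the Schauder theory of Dong and Kim \cite{DK13} for non-local equations. There, a Campanato-type oscillation on one ball is bounded by a geometrically weighted sum of contributions from expanding balls, and such sums preserve the Dini condition. Similar sums bound the distance of $U$ from certain model solutions; see \eqref{ej} and \eqref{badsum}.

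In \cite{DK13} the decay is supplied by a linear H\"older estimate, which has no counterpart for \eqref{symbol}. Our main tool is a new monotonicity formula, Proposition \ref{mono}. In suitable coordinates, both components of a global solution are concave in one variable and convex in the other. The function $x_2D_2u_k-x_1D_1u_k$ then plays the role of the squared distance to the origin.

\begin{remark}
Theorem \ref{thm1} is sharp. The solutions \eqref{thick} with $t=0$ have zero forces and are not $C^2$. The Dini condition cannot be replaced by continuity even in the absence of contact. Our argument is two-dimensional, and we make no claim about higher dimensions.
\end{remark}

\begin{remark}
Proposition \ref{mono} takes the place of the formula of Weiss \cite{We99}. It is modeled on the monotonicity formulas for minimal surfaces and for spacelike surfaces; cf. \cite{Ec97}. The passage of a one-sided second derivative bound from an obstacle to the solution, used in Lemma \ref{saddle}, is classical. For the relation between monotone and quasiconformal maps, used in Lemma \ref{qs}, see \cite{Ko07}. Following the quadratic part of a solution through the scales, as in Lemma \ref{thinlem}, is in the spirit of \cite{ALS13,SY23}.
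\end{remark}

Section \ref{sec2} contains the basic estimates and the model solutions. In Section \ref{sec3} we prove the monotonicity formula and apply it to global solutions. Section \ref{sec4} treats solutions which are close to a model. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Auxiliary estimates}\label{sec2}

After a linear change of variables and a covering argument, we may assume
$$
A_1=I,\qquad A_2=\diag(b_1,b_2),\qquad 0<b_1<b_2 .
$$
Unless indicated otherwise, constants depend only on $b_1$ and $b_2$. Let
$$
\cT=\operatorname{span}\{1,x_1,x_2,x_1x_2\}.
$$
For a scalar function $P$ we write $U-P=(u_1-P,u_2-P)$. If $P\in\cT$, then $U-P$ is a solution with the same forces, pressure, and contact set as $U$.

\begin{lemma}\label{basic}
Let $U$ be a solution in $B_1$ with $|f|\le F$. Then $U\in W^2_{2,\text{loc}}$ and \eqref{system} holds almost everywhere. Moreover, there is $\alpha>0$ such that for $k=1,2$, $P\in\cT$, and $r<1$,
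\begin{equation}\label{c1a}
\|u_k-P\|_{W^2_2(B_r)}+\|u_k-P\|_{C^{1,\alpha}(B_r)}\le N(r)\big(\|u_k-P\|_{L_2(B_1)}+F\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function with $0\le\eta\le1$, let $h$ be a small vector, and put $\bar U=U(\cdot+h)-U$ and $\bar f=f(\cdot+h)-f$. Test \eqref{VI} for $U$ with $\eta^2\bar U$, and for $U(\cdot+h)$ with $-\eta^2\bar U$. Adding, we get
$$
\sum_k\int A_k\nabla\bar u_k\cdot\nabla(\eta^2\bar u_k)\le-\sum_k\int\eta^2\bar f_k\bar u_k\le NF|h|\,\|\nabla(\eta^2\bar U)\|_{L_2}.
$$
Hence $U\in W^2_{2,\text{loc}}$, and in particular $U$ is continuous. The test pairs $(\zeta,\zeta)$, $(\zeta,0)$ with $\zeta\ge0$, and $(\zeta,0)$ with small $\zeta\in C_0^\infty(\Omega)$ now give \eqref{system}.

We have $D^2u_1=D^2u_2$ a.e. on $\Sigma$. Therefore
$$
L_ku_k=f_k\ \text{ in }\Omega,\qquad (L_1+L_2)u_k=f_1+f_2\ \text{ a.e. on }\Sigma .
$$
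So $\psi=u_k-P$ solves a uniformly elliptic equation in non-divergence form with right-hand side bounded by $2F$. In the plane, \eqref{c1a} is then the estimate of Morrey and Nirenberg; cf. \cite[Chap. 12]{GT}. We recall its proof. The equation implies $|D^2\psi|^2\le-N\det D^2\psi+NF^2$. Integrating the determinant by parts, we get for any $c\in\bR^2$
$$
\int\eta^2|D^2\psi|^2\le N\int|\nabla\eta|^2|\nabla\psi-c|^2+NF^2\int\eta^2 .
$$
Interpolation gives the $W^2_2$ bound. Poincar\'e's inequality on annuli, hole filling, and Morrey's lemma give the $C^{1,\alpha}$ bound.
\end{proof}

Conversely, any pair in $W^2_{2,\text{loc}}$ which satisfies \eqref{system} is a solution. Thus a sequence of solutions, bounded in $L_{2,\text{loc}}$ and with forces tending to zero locally uniformly, has a subsequence which converges in $C^1_{\text{loc}}$ and weakly in $W^2_{2,\text{loc}}$ to a solution with zero forces. We also note that $\nabla u_1=\nabla u_2$ at every point of $\Sigma$.

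\begin{lemma}\label{diff}
Let $U$ and $U'$ be solutions in $B_1$, and let $\eta\in C_0^\infty(B_1)$. Then
$$
\int\eta^2\big(|\nabla(U-U')|^2+\mu w'+\mu'w\big)\le N\int(\eta^2+|\nabla\eta|^2)|U-U'|^2+N\int\eta^2|f-f'|^2 .
$$
\end{lemma}

\begin{proof}
Multiply the equation for $u_k-u_k'$ by $\eta^2(u_k-u_k')$, sum over $k$, and use $(\mu-\mu')(w-w')=-\mu w'-\mu'w$.
\end{proof}

We call a solution \emph{centered} if $U(0)=0$ and $\nabla U(0)=0$. Put $r_j=2^{-j}$ and
$$
\|U\|_r=r^{-2}\Big(\frac1{|B_r|}\int_{B_r}|U|^2\Big)^{1/2},\quad
E(r)=\min_{q\in\bR}\|U-qx_1x_2\|_r,\quad \omega(r)=\sup_{B_r}|f| .
$$
Let $q(r)$ be the minimizing value of $q$. These quantities are compatible with the scaling $U\mapsto r^{-2}U(r\,\cdot)$, and
\begin{equation}\label{trivial}
\|U\|_{r/2}\le8\|U\|_r,\qquad E(r/2)+|q(r/2)-q(r)|\le NE(r).
\end{equation}

We use two families of model solutions with zero forces. A \emph{thin profile} is a pair $\Pi=(\Pi_1,\Pi_2)$ of quadratic forms such that $L_k\Pi_k=0$ and $\Pi_1\ge\Pi_2$. Its pressure is zero. To define the second family, let
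$$
Q(x)=\frac{(1+b_1)x_2^2-(1+b_2)x_1^2}{2(b_2-b_1)},\qquad\text{so that}\quad L_1Q=-1,\quad L_2Q=1 .
$$
A \emph{thick profile} is a pair
\begin{equation}\label{thick}
\Pi_1=P+pQ+\frac{p\,(x\cdot\nu-t)_+^2}{2A_1\nu\cdot\nu},\qquad
\Pi_2=P+pQ-\frac{p\,(x\cdot\nu-t)_+^2}{2A_2\nu\cdot\nu},
\end{equation}
where $P\in\cT$, $p>0$, $|\nu|=1$, and $t\in(-\infty,\infty]$. Its pressure is $p1_{\{x\cdot\nu<t\}}$. The value $t=\infty$ means full contact. We denote by $q$ the coefficient of $x_1x_2$ in $P$. Note that $\cT\oplus\bR Q$ is the space of all polynomials of degree at most two annihilated by $L_1+L_2$.

The last lemma of this section rests on the following fact \cite[Theorem 3.5.3]{AIM09}. If $G\in W^1_{2,\text{loc}}$ is a homeomorphism of $\bR^2$ with $G(0)=0$ and $|DG|^2\le K\det DG$ a.e., then
\begin{equation}\label{AIM}
|G(x)|\le\kappa(|x|/|y|)\,|G(y)|\quad\text{for }y\ne0 .
\end{equation}
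Here $\kappa$ is an increasing homeomorphism of $[0,\infty)$ which depends only on $K$.

\begin{lemma}\label{qs}
Let $\psi\in C^1(\bR^2)\cap W^2_{2,\text{loc}}$ satisfy $\psi(0)=0$, $\nabla\psi(0)=0$, and $L_1\psi\le0\le L_2\psi$. Set $\rho=x_2D_2\psi-x_1D_1\psi$. Then $\rho\ge0$, and for every $y\ne0$ there is $q\in\bR$ such that for all $x\ne0$,
\begin{equation}\label{rhoqs}
\frac{\rho(x)}{|x|}\le|\nabla(\psi-qx_1x_2)(x)|\le\kappa(|x|/|y|)\frac{\rho(y)}{|y|}.
\end{equation}
In particular, either $\psi$ is a multiple of $x_1x_2$, or $\rho>0$ in $\bR^2\setminus\{0\}$ and $\rho(x)\to\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The two differential inequalities mean that
$$
0\le D_{22}\psi\le-D_{11}\psi\le(b_2/b_1)D_{22}\psi .
$$
They are also satisfied by $\tilde\psi=\psi-qx_1x_2+\eps(x_2^2-x_1^2)$ for any $q\in\bR$ and $\eps>0$. Let $G=(-D_1\tilde\psi,D_2\tilde\psi)$. The symmetric part of $DG$ is at least $2\eps I$. Hence $G$ is strongly monotone, and so it is a homeomorphism of the plane with $G(x)\cdot x\ge0$. Moreover,
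$$
|DG|^2\le(1+b_2/b_1)\big(|D_{11}\tilde\psi|D_{22}\tilde\psi+(D_{12}\tilde\psi)^2\big)=(1+b_2/b_1)\det DG .
$$
Apply \eqref{AIM} and let $\eps\to0$. We obtain $\rho\ge0$ and, for every $q$,
$$
|\nabla(\psi-qx_1x_2)(x)|\le\kappa(|x|/|y|)\,|\nabla(\psi-qx_1x_2)(y)| .
$$
Since $\min_q|\nabla\psi(y)-q(y_2,y_1)|=\rho(y)/|y|$, this proves \eqref{rhoqs}. The last assertion follows from \eqref{rhoqs}, the growth at infinity by fixing $x$ and letting $|y|\to\infty$.
\end{proof}

\section{A monotonicity formula and global solutions}\label{sec3}

Let $\cS$ be the class of centered solutions in $\bR^2$ with zero forces which are not of the form $(qx_1x_2,qx_1x_2)$ and which satisfy
\begin{equation}\label{signs}
L_1u_k\le0\le L_2u_k,\qquad k=1,2 .
\end{equation}

\begin{lemma}\label{saddle}
Let $U$ be a centered solution in $\bR^2$ with zero forces. If $E(1)>0$ and $\sup_{j\ge0}E(2^j)<\infty$, then $U\in\cS$.
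\end{lemma}

\begin{proof}
By \eqref{system}, $L_1u_1\le0\le L_2u_2$. We prove $L_2u_1\ge0$. The inequality $L_1u_2\le0$ follows in the same way, with $(-u_2,-u_1)$ in place of $U$ and the operators interchanged.

Let $\cM_\eps\psi(x)$ be the average of $\psi$ over the ellipse $x+A_2^{1/2}B_\eps$, and put $g=u_1-\cM_\eps u_1$. Since $L_2u_2\ge0$, we have $u_2\le\cM_\eps u_2\le\cM_\eps u_1$. Hence $\{g>0\}\subset\Omega$. In this open set, $\Delta g=-\cM_\eps\Delta u_1\ge0$. Thus $g_+$ is subharmonic in $\bR^2$, and $g_+(0)=0$.

By the mean value formula, $g=-K_\eps*L_2u_1$, where $K_\eps\ge0$ is integrable and supported in the closed ellipse. By \eqref{c1a}, applied at scale $2^j$ with $P=q(2^j)x_1x_2$, the averages of $|L_2u_1|^2$ over $B_R$ are bounded for $R\ge1$. The same is then true of $g^2$, so the subharmonic function $g_+$ is bounded. In the plane this forces $g_+\equiv g_+(0)=0$. Therefore $K_\eps*L_2u_1\ge0$, and we let $\eps\to0$.
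\end{proof}

For $U\in\cS$, write $A_k=\diag(a_{k1},a_{k2})$ and define
\begin{gather*}
\rho_k=x_2D_2u_k-x_1D_1u_k,\qquad z_k=x\cdot\nabla u_k-2u_k,\\
\Theta_k=2(a_{k2}D_{22}u_k-a_{k1}D_{11}u_k).
\end{gather*}
Neither component of $U$ is a multiple of $x_1x_2$. Indeed, if $u_2=qx_1x_2$, then $\mu=0$ and $L_1w=0$. Since $w\ge0=w(0)$, we get $w\equiv0$, which is excluded. The case of $u_1$ is similar. By Lemma \ref{qs}, both $\rho_k$ are positive away from the origin and tend to infinity at infinity. With $\phi(\tau)=3(1-\tau)_+^2$ we may therefore set
$$
\Phi_U(s)=\frac1s\sum_{k=1}^2\int_{\bR^2}\phi(\rho_k/s)\,\Theta_k\,dx,\qquad s>0 .
$$
A change of variables shows that for $c,r>0$ and $q\in\bR$,
\begin{equation}\label{scale}
V=c^{-1}U(r\,\cdot)-qx_1x_2\quad\Longrightarrow\quad\Phi_V(s)=\Phi_U(cs).
\end{equation}

\begin{proposition}[Monotonicity formula]\label{mono}
For $U\in\cS$ we have
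$$
\Phi_U'(s)=\frac1{s^3}\sum_{k=1}^2\int_{\bR^2}\phi'(\rho_k/s)\,A_k\nabla z_k\cdot\nabla z_k\,dx\le0 .
$$
If $\Phi_U$ is constant, then $U$ is homogeneous of degree two.
\end{proposition}

\begin{proof}
Let $\zeta_1,\zeta_2\in W^1_2$ be continuous, compactly supported, and equal on $\Sigma$. We claim that
\begin{equation}\label{glued}
\sum_k\int A_k\nabla D_ju_k\cdot\nabla\zeta_k=0,\qquad j=1,2 .
\end{equation}
For the pair $(\zeta_2,\zeta_2)$ this follows by differentiating $L_1u_1+L_2u_2=0$. For the pair $(\zeta_1-\zeta_2,0)$ it holds because $D_ju_1$ is harmonic in $\Omega$ and $\zeta_1-\zeta_2$ is a limit in $W^1_2$ of functions in $C_0^\infty(\Omega)$. Adding the two identities proves the claim.

Write $\rho_k=\sum_j(-1)^jx_jD_ju_k$. The product rule and one integration by parts give
$$
\int\big(A_k\nabla\rho_k\cdot\nabla\zeta_k+\Theta_k\zeta_k\big)=\sum_j(-1)^j\int A_k\nabla D_ju_k\cdot\nabla(x_j\zeta_k).
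$$
By \eqref{glued}, the sum of the right-hand sides over $k$ is zero. Since $\rho_1=\rho_2$ on $\Sigma$, we may take $\zeta_k=\phi(\rho_k/s)$. This yields
$$
\sum_k\int\phi(\rho_k/s)\Theta_k=-\frac1s\sum_k\int\phi'(\rho_k/s)A_k\nabla\rho_k\cdot\nabla\rho_k .
$$
Differentiating $\Phi_U$ and inserting this identity, we find
\begin{equation}\label{phiprime}
\Phi_U'(s)=\frac1{s^3}\sum_k\int\phi'(\rho_k/s)\big(A_k\nabla\rho_k\cdot\nabla\rho_k-\rho_k\Theta_k\big).
\end{equation}

Next, $D_1\rho_k=D_1z_k-2x_1D_{11}u_k$ and $D_2\rho_k=-D_2z_k+2x_2D_{22}u_k$. Hence
\begin{align*}
(D_1\rho_k)^2-(D_1z_k)^2&=4x_1D_{11}u_k\,(D_1u_k-x_2D_{12}u_k),\\
(D_2\rho_k)^2-(D_2z_k)^2&=4x_2D_{22}u_k\,(D_2u_k-x_1D_{12}u_k).
\end{align*}
Multiply these by $a_{k1}$ and $a_{k2}$, add, and subtract $\rho_k\Theta_k$. The result is
$$
A_k\nabla\rho_k\cdot\nabla\rho_k-\rho_k\Theta_k=A_k\nabla z_k\cdot\nabla z_k+\big(2x\cdot\nabla u_k-4x_1x_2D_{12}u_k\big)L_ku_k .
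$$
The last term does not contribute to \eqref{phiprime}. In $\Omega$ it vanishes. Almost everywhere on $\Sigma$, both $\rho_k$ and the expression in parentheses are independent of $k$, while $L_1u_1+L_2u_2=0$. This proves the formula.

If $\Phi_U$ is constant, then $\nabla z_k=0$ a.e. Since $z_k(0)=0$, we get $z_k\equiv0$.
\end{proof}

\begin{lemma}\label{homog}
Let $U\in\cS$ be homogeneous of degree two. Then $U$ is a thin profile, a thick profile with $t=0$, or a thick profile with $t=\infty$. The corresponding values of $\Phi_U$ are $\Phi_0$, $(\Phi_0+\Phi_1)/2$, and $\Phi_1$, where
$$
\Phi_0=4\pi\big(1+\sqrt{b_1b_2}\big)<\Phi_1=4\pi\sqrt{(1+b_1)(1+b_2)} .
$$
\end{lemma}

\begin{proof}
In a sector, a solution of a constant coefficient elliptic equation $A^{ij}D_{ij}\psi=0$ which is homogeneous of degree two is a quadratic form. If $|\Sigma|=0$, then $\mu=0$ and $U$ is thin. If $\Omega=\emptyset$, then $u_1=u_2=pQ+qx_1x_2$, where $p=\mu$ is positive because $U\in\cS$.

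In the remaining case, each component of $\Omega$ is a sector. There $w$ is a positive quadratic form whose gradient vanishes on the boundary rays. Hence $w=c(x\cdot\nu)^2$ in the sector, and the sector is a half-plane. Since $|\Sigma|>0$, there is only one component. On the opposite half-plane, $u_1=u_2=pQ+qx_1x_2$. As $u_k\in C^1$, the function $u_k-pQ-qx_1x_2$ is a multiple of $(x\cdot\nu)_+^2$, and $L_ku_k=0$ in $\Omega$ determines the multiple. We obtain \eqref{thick} with $t=0$.

To compute $\Phi_U$, let $A=\diag(a_1,a_2)$. A quadratic form annihilated by $A^{ij}D_{ij}$ can be written as $\frac c2(x_2^2/a_2-x_1^2/a_1)+qx_1x_2$. For it, $\rho=c(x_1^2/a_1+x_2^2/a_2)$ and $\Theta=4c$. If $c>0$, then
$$
\frac1s\int_{\bR^2}\phi(\rho/s)\Theta\,dx=4\pi\sqrt{\det A},
$$
and any half-plane through the origin contributes one half of this value. We use this with $A=A_1$ and $A=A_2$ on $\Omega$, and with $A=A_1+A_2$ on $\Sigma$. The inequality $\Phi_0<\Phi_1$ is equivalent to $2\sqrt{b_1b_2}<b_1+b_2$.
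\end{proof}

\begin{proposition}\label{class}
Let $U\in\cS$. Then either $U$ is a thin profile, or for every $\eps>0$ there are an integer $i\ge0$ and a thick profile $\Pi$ such that $\|U-\Pi\|_{r_i}\le\eps p$.
\end{proposition}

\begin{proof}
For $r>0$, let $c_r=\rho_1(r,0)+\rho_2(r,0)$. Then $c_r\to0$ as $r\to0$, and $c_r\to\infty$ as $r\to\infty$. Apply Lemma \ref{qs} with $y=(1,0)$ to $c_r^{-1}u_k(r\,\cdot)$. It gives numbers $q_{k,r}$ such that
$$
|\nabla(c_r^{-1}u_k(r\,\cdot)-q_{k,r}x_1x_2)(x)|\le\kappa(|x|).
$$
Evaluating $u_1\ge u_2$ at the points $r(1,\pm1)$, we see that $|q_{1,r}-q_{2,r}|\le N$. Thus the solutions
$$
V^r=c_r^{-1}U(r\,\cdot)-q_{1,r}x_1x_2
$$
are locally uniformly bounded. Let $V$ be the limit along a sequence of dyadic radii tending to $0$ or to $\infty$. It satisfies \eqref{signs} and $\rho_1(1,0)+\rho_2(1,0)=1$, so $V\in\cS$.

In particular, both $\rho_k(1,0)$ are positive for $V$. By \eqref{rhoqs}, the sets $\{\rho_k<s\}$ associated with $V^r$ are therefore uniformly bounded along the sequence. Since $\rho_k$ converges locally uniformly and $\Theta_k$ converges weakly, \eqref{scale} gives $\Phi_V(s)=\lim\Phi_U(c_rs)$. This limit is $\Phi_U(0+)$ or $\Phi_U(\infty)$, independently of $s$. By Proposition \ref{mono}, $V$ is one of the profiles in Lemma \ref{homog}. It follows that
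$$
\Phi_0\le\Phi_U(\infty)\le\Phi_U(0+).
$$

Now take $V$ to be a limit as $r\to0$. If $V$ is thin, then $\Phi_U(0+)=\Phi_0$, so $\Phi_U\equiv\Phi_0$. Then $U$ is homogeneous, and it is thin by Lemma \ref{homog}. If $V$ is thick, we take $\Pi=c_rr^{-2}(V+q_{1,r}x_1x_2)$ with $r$ far enough along the sequence.
\end{proof}

\begin{corollary}\label{alt}
For every $\eps>0$ there is an integer $n\ge1$ with the following property. Let $U$ be a centered solution in $B_{2^n}$ such that
$$
|f|\le1/n,\qquad E(1)\ge1/2,\qquad E(2^j)\le2\quad\text{for }0\le j\le n .
$$
Then at least one of the following holds.

i) There is a thin profile $\Pi$ with $\sup_{B_1}|U-\Pi|\le\eps$.

ii) There are an integer $i\in[0,n]$ and a thick profile $\Pi$ with
$$
\|U-\Pi\|_{r_i}\le\eps p,\qquad 1/n\le p\le n,\qquad |q-q(1)|\le n .
$$
\end{corollary}

\begin{proof}
Suppose that there is a counterexample $U^n$ for each $n$. We may assume $q(1)=0$. By \eqref{trivial}, $\|U^n\|_{2^j}\le N(1+j)$ for $0\le j\le n$. A subsequence converges in $C^1_{\text{loc}}$ to a centered solution $U$ in $\bR^2$ with zero forces, $E(1)\ge1/2$, and $E(2^j)\le2$ for all $j\ge0$. By Lemma \ref{saddle}, $U\in\cS$. Proposition \ref{class}, applied with $\eps/2$, shows that $U^n$ satisfies i) or ii) for large $n$ in the subsequence. This is a contradiction.
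\end{proof}

\section{Campanato estimates near the profiles}\label{sec4}

We begin with the thick profiles, near which the excess decays.

\begin{lemma}\label{flat}
There are constants $\theta,\eps_0\in(0,1)$ and $N_0$ with the following property. Let $U$ be a solution in $B_1$ with $w(0)=0$, and let $\Pi$ be a thick profile such that
$$
\|U-\Pi\|_1\le\eps\le\eps_0p,\qquad\omega(1)\le\eps_0\eps .
$$
Then there is a thick profile $\Pi'$ such that
$$
\|U-\Pi'\|_\theta\le\eps/2,\qquad|p'-p|+|q'-q|+p|\nu'-\nu|\le N_0\eps .
$$
If $t=\infty$, one can take $t'=\infty$.
\end{lemma}

\begin{proof}
The constants $\theta\le1/16$ and $N_0$ are fixed in Step 2. Suppose that the conclusion fails with $\eps_0=1/n$ for $U^n$, $\Pi^n$, and $\eps_n>0$. We may assume $p_n=1$ and $P_n=0$, so that $\eps_n\to0$.

\emph{Step 1: linearization.} We have $|D^2\Pi^n|\le N$. Apply \eqref{c1a} with $P$ equal to the affine Taylor polynomial of $\Pi^n_k$ at the origin. It shows that $U^n-\Pi^n$ is bounded in $C^1(B_{1/2})$, so it tends to zero uniformly there. Since $w^n(0)=0$, we get $\liminf t_n\ge0$. Along a subsequence, $\nu_n\to\nu$ and $t_n\to t\in[0,\infty]$. Put $\tau=x\cdot\nu-t$.

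By Lemma \ref{diff}, $(U^n-\Pi^n)/\eps_n$ is bounded in $W^1_2(B_{3/4})$, and
\begin{equation}\label{cross}
\int_{B_{3/4}}\Big(\mu^n(\Pi^n_1-\Pi^n_2)+w^n1_{\{x\cdot\nu_n<t_n\}}\Big)\le N\eps_n^2 .
\end{equation}
Along a further subsequence, $(U^n-\Pi^n)/\eps_n\to V=(v_1,v_2)$ in $L_2(B_{3/4})$, where $\|V\|_{W^1_2(B_{3/4})}\le N$. By \eqref{cross}, $\mu^n/\eps_n\to0$ in $L_1$ on compact subsets of $\{\tau>0\}$, and $w^n/\eps_n\to0$ in $L_1$ on compact subsets of $\{\tau<0\}$. Hence in $B_{3/4}$,
\begin{equation}\label{lin}
L_1v_1+L_2v_2=0,\qquad L_kv_k=0\ \text{ in }\{\tau>0\},\qquad v_1=v_2\ \text{ in }\{\tau<0\}.
\end{equation}

As in \eqref{glued}, it follows that $\sum_k\int A_k\nabla v_k\cdot\nabla\zeta_k=0$ for test pairs which agree in $\{\tau<0\}$. Taking $\zeta_k=\eta^2v_k$ gives Caccioppoli's inequality for \eqref{lin}. The system is invariant under translations parallel to the line $\{\tau=0\}$. Thus all tangential derivatives of $V$ are bounded in $W^1_2(B_{1/2})$, with bounds depending only on their order. On each side of the line, the remaining derivatives are recovered from the equations. By Sobolev's embedding, the $C^3$ norm of $V$ in $B_{1/4}\cap\{\tau<0\}$ is at most $N$. If $t\le1/16$, the same is true in $B_{1/4}\cap\{\tau>0\}$.

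\emph{Step 2: the new profile.} Suppose first that $t<\theta$. Let $T=(T_1,T_2)$ consist of the one-sided Taylor polynomials of degree two of $V$ at the point $t\nu$. Then $\|V-T\|_\theta\le N\theta$. In $\{\tau<0\}$ we have
$$
T_1=T_2=\dot P+\dot pQ\quad\text{for some }\dot P\in\cT,\ \dot p\in\bR .
$$
Since $v_k$ is continuous across the line, in $\{\tau>0\}$ we have
$$
T_k=\dot P+\dot pQ+\ell_k\tau+c_k\tau^2,
$$
where $\ell_k$ is an affine function of the tangential variable. The first equation in \eqref{lin} gives $\sum_k(A_k\nu\cdot\nu)\ell_k=0$, and the equation $L_kT_k=0$ determines $c_k$. So there are $\dot\nu\perp\nu$ and $\dot t\in\bR$ such that
$$
\ell_1=\frac{x\cdot\dot\nu-\dot t}{A_1\nu\cdot\nu},\qquad\ell_2=-\frac{x\cdot\dot\nu-\dot t}{A_2\nu\cdot\nu}.
$$
The derivative of \eqref{thick} at $(P,p,\nu,t)=(0,1,\nu,t)$ in the direction $(\dot P,\dot p,\dot\nu,\dot t)$ has the same form, with the same $\ell_k$. Its $k$th component is annihilated by $L_k$ in $\{\tau>0\}$. Hence this derivative equals $T$.

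If $t\ge\theta$, let $T=\dot P+\dot pQ$ be the Taylor polynomial of $v_1=v_2$ at the origin, taken from the side $\{\tau<0\}$, and put $\dot\nu=0$, $\dot t=0$. Again $\|V-T\|_\theta\le N\theta$.

In both cases the dotted quantities are bounded by a constant $N$ independent of $\theta$. Let $\tilde\Pi^n$ be the thick profile with parameters
$$
\eps_n\dot P,\qquad1+\eps_n\dot p,\qquad\frac{\nu_n+\eps_n\dot\nu}{|\nu_n+\eps_n\dot\nu|},\qquad t_n+\eps_n\dot t .
$$
The functions \eqref{thick} are continuously differentiable in the parameters. Therefore $(\tilde\Pi^n-\Pi^n)/\eps_n\to T$ uniformly in $B_\theta$, and
$$
\eps_n^{-1}\|U^n-\tilde\Pi^n\|_\theta\to\|V-T\|_\theta\le N\theta .
$$
Fix $\theta$ so that $N\theta<1/2$, and take $N_0$ large. Then $\tilde\Pi^n$ satisfies the conclusion for large $n$, a contradiction.
\end{proof}

\begin{corollary}\label{iter}
There is $\eps_1>0$ with the following property. Let $U$ be a solution in $B_1$ with $w(0)=0$, let $\Pi^0$ be a thick profile, and let $0\le J\le\infty$. Assume that
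$$
\eps:=\|U-\Pi^0\|_1+\sum_{j=0}^J\omega(\theta^j)\le\eps_1p_0 .
$$
Then there are thick profiles $\Pi^j$, $j\le J$, with $p_j\ge p_0/2$, such that
\begin{gather}
\|U-\Pi^j\|_{\theta^j}\le e_j:=2^{-j}\|U-\Pi^0\|_1+\eps_0^{-1}\sum_{i=0}^j2^{-i}\omega(\theta^{j-i}),\label{ej}\\
|p_{j+1}-p_j|+|q_{j+1}-q_j|+p_0|\nu_{j+1}-\nu_j|\le Ne_j\quad(j<J).\notag
\end{gather}
Moreover, $\sum_{j\le J}e_j\le N\eps$. If $t_0=\infty$, then $t_j=\infty$ for all $j$.
\end{corollary}

\begin{proof}
We have $e_{j+1}\ge e_j/2$, $\omega(\theta^j)\le\eps_0e_j$, and $\sum_{j\le J}e_j\le2\eps/\eps_0$. Apply Lemma \ref{flat} at the scales $\theta^j$ with $e_j$ in place of $\eps$. If $\eps_1$ is small, the bound on $\sum e_j$ ensures $p_j\ge p_0/2$ and $e_j\le\eps_0p_j$ at every step.
\end{proof}

Near the thin profiles we do not prove a rate of decay. We show instead that the pressure is summable over the scales.

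\begin{lemma}\label{thinlem}
There is $\eps_2>0$ with the following property. Let $U$ be a centered solution in $B_1$ with $E(1)=1$, let $0<\eps\le\eps_2$, and let $0\le m\le\infty$. Assume that $\sum_{j\le m}\omega(r_j)\le\eps$, and that for each integer $j\in[0,m]$ there is a thin profile $\Pi^j$ with
$$
\sup_{B_{r_j}}|U-\Pi^j|\le\eps r_j^2 .
$$
Then $|D^2\Pi^j-D^2\Pi^0|\le N\eps$ for all these $j$. If $m=\infty$ and $U\in C^{1,1}$ near the origin, then $r^{-2}U(r\,\cdot)$ converges to a thin profile in $C^1_{\text{loc}}$ as $r\to0$.
\end{lemma}

\begin{proof}
Let
$$
\Gamma_k(x)=-\frac{\log(A_k^{-1}x\cdot x)}{4\pi\sqrt{\det A_k}},\qquad\Gamma=\Gamma_1+\Gamma_2 .
$$
Then $-L_k\Gamma_k=\delta_0$, and $D^2\Gamma(x)x\cdot x=c_0$ for a constant $c_0>0$. Take a radially decreasing $\chi\in C_0^\infty(B_1)$ equal to one in $B_{1/2}$. Put $\chi_j=\chi(\cdot/r_j)$ and $\eta_j=\chi_j-\chi_{j+1}\ge0$, and define
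$$
M_k^j=\int u_k\,L_k\big[(\chi_j-1)D^2\Gamma_k\big],\qquad W^j=M^j_1-M^j_2,\qquad\gamma_j=\int\frac{\eta_j\,\mu}{|x|^2}.
$$
The kernel in $M_k^j$ is supported in $B_{r_j}$ and bounded by $Nr_j^{-4}$. When integrated against a function annihilated by $L_k$, it gives the Hessian of that function at the origin. Also, $\mu=f_1-L_1(u_1-\Pi^j_1)$. Hence
\begin{equation}\label{Mclose}
|M_k^j-D^2\Pi^j_k|+\gamma_j\le N\eps .
\end{equation}
Integrating by parts and using \eqref{system}, we get
\begin{gather}
|M_k^{j+1}-M_k^j|\le N(\gamma_j+\omega(r_j)),\label{Mstep}\\
|W^{j+1}-W^j-S^j|\le N\omega(r_j),\qquad\text{where}\quad S^j=\int\eta_j\,\mu\,D^2\Gamma .\label{Wstep}
\end{gather}

For a thin profile, the equations $L_1\Pi_1=0$ and $L_2\Pi_1=L_2(\Pi_1-\Pi_2)$ determine $D_{11}\Pi_1$ and $D_{22}\Pi_1$. Since $D^2(\Pi_1-\Pi_2)\ge0$, it follows that
$$
\min_q\|\Pi-qx_1x_2\|_1\le N\tr D^2(\Pi_1-\Pi_2).
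$$
As $E(1)=1$, we conclude that $\tr W^0\ge2c_1$ for a constant $c_1>0$, provided that $\eps_2$ is small.

Let $l\le m$, and assume that $\tr W^j\ge c_1$ for all $j\le l$. We claim that
\begin{equation}\label{gsum}
\sum_{j\le l}\gamma_j\le N\eps .
\end{equation}
Let $\lambda_j$ be the smaller eigenvalue of $W^j$, with unit eigenvector $\xi_j$. By \eqref{Mclose}, $\lambda_j\ge-N\eps$. Suppose that $\gamma_j>0$. Then $\Sigma$ meets the support of $\eta_j$. At each point $x$ of the intersection we have $r_j/4\le|x|\le r_j$ and $w(x)=0$, so
$$
W^jx\cdot x\le N\eps|x|^2 .
$$
Consequently $\lambda_j\le N\eps$, the two eigenvalues differ by at least $c_1/2$, and $x/|x|$ is within $N\sqrt\eps$ of $\pm\xi_j$. For small $\eps_2$ this gives $D^2\Gamma(x)\xi_j\cdot\xi_j\ge c_0/(2|x|^2)$, and thus
$$
S^j\xi_j\cdot\xi_j\ge c_0\gamma_j/2,\qquad|S^j|\le N\gamma_j\le N\eps .
$$
By \eqref{Wstep} and the second-order expansion of a simple eigenvalue,
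$$
\lambda_{j+1}\ge\lambda_j+\frac{c_0}2\gamma_j-N\gamma_j^2-N\omega(r_j)\ge\lambda_j+\frac{c_0}4\gamma_j-N\omega(r_j).
$$
This inequality also holds if $\gamma_j=0$. Let $j_*$ be the last index $j\le l$ with $\gamma_j>0$; if there is none, \eqref{gsum} is trivial. Summing over $j<j_*$ and using $\lambda_{j_*}-\lambda_0\le N\eps$ and $\gamma_{j_*}\le N\eps$, we obtain \eqref{gsum}.

By \eqref{gsum} and \eqref{Mstep}, $|M_k^{l+1}-M_k^0|\le N\eps$. So $\tr W^{l+1}\ge c_1$ if $\eps_2$ is small. By induction these bounds hold for all $l\le m$, and the first assertion follows from \eqref{Mclose}.

If $m=\infty$, then $\gamma_j\to0$ and $M_k^j$ converges. Under the $C^{1,1}$ assumption, any limit point of $r_j^{-2}U(r_j\,\cdot)$ is a centered solution with bounded second derivatives, zero forces, and zero pressure. By Liouville's theorem it is a thin profile, and its Hessians are $\lim_jM_k^j$. Hence the limit is unique. Since it is homogeneous, the convergence extends to all radii.
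\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

For a centered solution, write $E_j=E(r_j)$. We first show that once the excess fails to decay, the solution stays under control for as long as the accumulated forces are small.

\begin{proposition}\label{stable}
There are an integer $n\ge1$ and $\delta>0$ with the following property. Let $U$ be a centered solution in $B_1$, let $k\ge n$ be an integer, and let $k\le l\le\infty$. Assume that $E_k>0$ and
\begin{equation}\label{good}
\max_{k-n\le j\le k}E_j\le2E_k,\qquad\sum_{j=k}^l\omega(r_{j-n})\le\delta E_k .
\end{equation}
Then $\|U-q(r_k)x_1x_2\|_{r_j}\le NE_k$ for $k\le j\le l$.

If $l=\infty$, then a rescaled multiple of $U-q(r_k)x_1x_2$ satisfies the assumptions of Lemma \ref{thinlem} with $m=\infty$, or those of Corollary \ref{iter} with $J=\infty$.
\end{proposition}

\begin{proof}
Let $\eps\le\min\{\eps_1/2,\eps_2\}$ be a small constant. Take $n$ from Corollary \ref{alt}, and put $\delta=\eps/n$. After rescaling and shifting the indices, we may assume that $k=0$, $E_0=1$, $q(1)=0$, and that $U$ is a solution in $B_{2^n}$. Then
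$$
\omega(2^n)\le\delta,\qquad\sum_{j=0}^l\omega(r_j)\le\delta .
$$

Let $0\le m\le l$. Suppose that alternative i) of Corollary \ref{alt} holds for $r_j^{-2}U(r_j\,\cdot)$ for every $0\le j<m$. If $m\ge1$, then Lemma \ref{thinlem} and \eqref{trivial} give $\|U-\Pi^0\|_{r_j}\le N_1\eps$ for $0\le j\le m$, where $N_1$ is independent of $\eps$. We require $N_1\eps\le1/4$. Since $\Pi^0$ is homogeneous, we get
\begin{equation}\label{window}
1/2\le E_j\le\|U\|_{r_j}\le2,\qquad0\le j\le m .
\end{equation}
For $m=0$ this is trivial. By \eqref{window} and \eqref{good}, Corollary \ref{alt} applies to $r_m^{-2}U(r_m\,\cdot)$.

If i) holds at every step, we are done. Otherwise let $m$ be the first index at which it fails. Then ii) provides $i\le n$ and a thick profile with
$$
\|U-\Pi\|_{r_{m+i}}\le\eps p,\qquad1/n\le p\le n,\qquad|q|\le N .
$$
For $j\le m+i$ the desired bound follows from \eqref{window} and \eqref{trivial}. Suppose that $l>m+i$, and write $r=r_{m+i}$. Since $\eps p+\delta\le\eps_1p$, Corollary \ref{iter} applies to $r^{-2}U(r\,\cdot)$, with the largest $J$ for which $\theta^Jr\ge r_l$. Here $J=\infty$ if $l=\infty$. We may take $\theta\le 1/2$, so the sum of the forces in that corollary is at most $\delta$.

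At each scale $\theta^jr$, $j\le J$, we obtain a profile whose second derivatives are bounded by $N$ and whose distance from $U$ in $\|\cdot\|_{\theta^jr}$ is at most $N$. Thus each component of $U$ is within distance $N$ of an affine function. Since $U$ is centered, \eqref{c1a} bounds the norm $\|\cdot\|_{\theta^jr}$ of this affine function by $N$. Hence $\|U\|_{\theta^jr}\le N$. The intermediate scales are comparable to these.
\end{proof}

\begin{proposition}\label{growth}
Let $U$ be a centered solution in $B_1$, and suppose that
$$
H:=\|U\|_1+\sum_{j\ge0}\omega(r_j)<\infty .
$$
Then $\|U\|_r\le NH$ for $0<r\le1$. Moreover, either \eqref{good} holds with $l=\infty$ for some $k$ with $E_k>0$, or $E_j\to0$ and $q(r_j)$ converges.
\end{proposition}

\begin{proof}
Put $\bar\omega_j=\omega(r_{j-n})$. Call $k\ge n$ \emph{good} if $E_k>0$ and \eqref{good} holds with $l=k$, and \emph{bad} otherwise. For a bad index,
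\begin{equation}\label{bad}
E_k\le\frac12\max_{k-n\le j<k}E_j+\delta^{-1}\bar\omega_k .
\end{equation}

We divide $\{n,n+1,\dots\}$ into consecutive blocks. Let $k$ be the first index not yet used. If $k$ is bad, the next block is $\{k\}$. If $k$ is good, the next block is $\{k,\dots,l\}$, where $l$ is the first index such that $\sum_{j=k}^l\bar\omega_j>\delta E_k$. The block is infinite if there is no such $l$. For a block $I$ with first element $k$, put $E_I=E_k$. By Proposition \ref{stable} and \eqref{trivial},
\begin{equation}\label{block}
E_j+|q(r_j)-q(r_k)|\le NE_I
\end{equation}
for $j\in I$, and also for the index which follows $I$.

By construction, the sum of $E_I$ over the finite good blocks is at most $\delta^{-1}\sum_j\bar\omega_j\le NH$. Next, consider a maximal run of consecutive bad blocks starting at $k_1$, and let $M=\max_{k_1-n\le j<k_1}E_j$. Induction in \eqref{bad} bounds the excess along the run by a weighted sum over the larger balls:
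\begin{equation}\label{badsum}
E_k\le2^{-(k-k_1+1)/n}M+\delta^{-1}\sum_{j=k_1}^k2^{-(k-j)/n}\bar\omega_j .
\end{equation}
So the sum of $E_k$ over the run is at most $N(M+\sum\bar\omega_j)$, where $j$ ranges over the run. If $k_1=n$, then $M\le NH$ by \eqref{trivial}. Otherwise the run is preceded by a finite good block $I$. In that case $M\le NE_I$, by \eqref{block} and the first inequality in \eqref{good}. Altogether,
\begin{equation}\label{total}
\sum_{I\text{ finite}}E_I\le NH .
\end{equation}

There is at most one infinite block. For it, $E_I\le NH$, by \eqref{block} for the preceding block or by \eqref{trivial} if it is the first one. Summing \eqref{block} over the blocks, we get $E_j+|q(r_j)|\le NH$ for all $j$. This proves the bound on $\|U\|_r$. If all blocks are finite, then \eqref{block} and \eqref{total} show that $E_j\to0$ and that $q(r_j)$ converges.
\end{proof}

For $y\in\Sigma$, let $P_y$ be the unique form $c_1x_1^2+c_2x_2^2$ such that $L_kP_y=f_k(y)$ for $k=1,2$. It exists because $b_1\ne b_2$. Define
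$$
U^{y,r}(x)=r^{-2}\big(U(y+rx)-u_1(y)-rx\cdot\nabla u_1(y)\big)-P_y(x).
$$
This is a centered solution with forces $f(y+rx)-f(y)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $H$ denote the quantity in parentheses in \eqref{main}. For $y\in\Sigma\cap B_{3/4}$, Lemma \ref{basic} gives $\|U^{y,1/8}\|_1\le NH$. Also $\sum_j\omega_f(r_j/8)\le NH$. By Proposition \ref{growth},
\begin{equation}\label{quad}
\|U^{y,r}\|_1\le NH,\qquad0<r\le1/8 .
\end{equation}
If $y\in\Sigma\cap B_{1/2}$ is a Lebesgue point of $D^2U$, we convolve $D^2U$ with a mollifier of radius $r$, integrate by parts twice, and let $r\to0$. Then \eqref{quad} yields $|D^2U(y)|\le NH$.

Now let $x\in\Omega\cap B_{1/2}$ and $d=\min\{\dist(x,\Sigma),1/16\}$. In $B_d(x)$ we have $L_ku_k=f_k$. The classical interior estimate for Poisson's equation with Dini data gives, for any affine function $\ell$,
$$
|D^2u_k(x)|\le Nd^{-3}\|u_k-\ell\|_{L_2(B_d(x))}+N\|f\|_{L_\infty}+N\int_0^d\frac{\omega_f(r)}r\,dr .
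$$
If $d=1/16$, we take $\ell=0$. Otherwise we take the affine Taylor polynomial of $u_1$ at a nearest point $y\in\Sigma$, and use \eqref{quad} with $r=2d$. In both cases $|D^2U(x)|\le NH$. Together with Lemma \ref{basic}, this proves \eqref{main}.
\end{proof}

\section{Blow-ups and the free boundary}\label{sec6}

Let $U$ be as in Theorem \ref{thm1}. By that theorem, the functions $U^{y,r}$ are relatively compact in $C^1_{\text{loc}}$ as $r\to0$, when $y$ stays in a compact subset of $\Sigma$. We first show that near a thick profile the contact set has no holes.

\begin{lemma}\label{nohole}
Let $y_n\in\Sigma$ converge to a point of $B_1$, and let $s_n\to0$. Suppose that $U^{y_n,s_n}$ converges in $C^1(B_1)$ to a thick profile $\Pi$. If $K$ is a compact subset of $B_1\cap\{x\cdot\nu<t\}$, then $y_n+s_nK\subset\Sigma$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that $x_n\in(y_n+s_nK)\cap\Omega$ along a subsequence. Let $d_n=\dist(x_n,\Sigma)$, and let $y_n'\in\Sigma$ be a nearest point. We have $d_n/s_n\to0$. Otherwise $L_1\Pi_1$ would vanish in a disc contained in $\{x\cdot\nu<t\}$, where it equals $-p$.

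Hence, for a small $c>0$ and along a subsequence, $U^{y_n',cs_n}$ converges in $B_1$ to a thick profile with the same $p$ and with $t=\infty$. Corollary \ref{iter} applies to these solutions with $J=\infty$ and with $\eps\to0$. It follows that a subsequence of $U^{y_n',2d_n}$ also converges in $B_1$ to a thick profile with the same $p$ and with $t=\infty$. But each $U^{y_n',2d_n}$ has zero pressure in a disc of radius $1/2$ contained in $B_1$. This contradicts $p>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Propositions \ref{growth} and \ref{stable} to $U^{x_0,r}$ for a fixed small $r$. There are three cases. If $E_j\to0$ and $q(r_j)$ converges, then $U^{x_0,r}$ tends to a pair $(qx_1x_2,qx_1x_2)$ as $r\to0$. If Lemma \ref{thinlem} applies with $m=\infty$, then $U^{x_0,r}$ tends to a thin profile. In both cases i) holds.

In the third case, Corollary \ref{iter} applies with $J=\infty$. Then $e_j\to0$ and $p_j$ has a positive limit. So there are $s>0$ and a thick profile $\Pi$ such that
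$$
\|U^{y,s}-\Pi\|_1+\sum_{j\ge0}\omega_f(\theta^js)<\eps_1p
$$
for $y=x_0$. By continuity, the same holds for all $y$ in $Y=\partial\Omega\cap\overline{B_\sigma(x_0)}$, where $\sigma>0$ is small.

We apply Corollary \ref{iter} to $U^{y,s}$ for $y\in Y$. The numbers \eqref{ej} are bounded by a summable sequence independent of $y$. Therefore the parameters $p_j,q_j,\nu_j$ converge, uniformly in $y$, to limits $p(y)\ge p/2$, $q(y)$, $\nu(y)$. Let $\Pi^y$ be the thick profile with $P=q(y)x_1x_2$, with $p(y)$ and $\nu(y)$, and with $t=0$. We claim that
\begin{equation}\label{unif}
\sup_{y\in Y}\|U^{y,r}-\Pi^y\|_{C^1(B_1)}\to0\quad\text{as }r\to0 .
\end{equation}
Take $y_n\in Y$ and $s_n\to0$, and pass to a subsequence along which $U^{y_n,s_n}$ and $\Pi^{y_n}$ converge. By \eqref{ej}, the limit of $U^{y_n,s_n}$ coincides in $B_1$ with a thick profile having the same $p,q,\nu$ as $\lim\Pi^{y_n}$. Since the limit is centered, we have $t\ge0$, and $P$ has no affine part. If $t>0$, then Lemma \ref{nohole} shows that $y_n$ is an interior point of $\Sigma$, which is false. Thus $t=0$ and \eqref{unif} follows.

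By \eqref{unif}, the blow-up at each $y\in Y$ is unique and has the form stated in ii). Moreover, $y\mapsto\Pi^y$ is a uniform limit of continuous maps, so $\nu$ is continuous on $Y$. Finally, \eqref{unif} and Lemma \ref{nohole} show that for every $\eps>0$ there is $r_\eps>0$ such that, for $y\in Y$ and $0<|x|<r_\eps$,
$$
y+x\in\Omega\ \text{ if }x\cdot\nu(y)>\eps|x|,\qquad y+x\in\Sigma\ \text{ if }x\cdot\nu(y)<-\eps|x| .
$$
Hence, in a small rectangle around $x_0$, each segment parallel to $\nu(x_0)$ meets $\partial\Omega$ exactly once, and $\Omega$ lies on one side of the resulting graph. The same two inclusions show that the graph is differentiable at each of its points $y$, with normal $\nu(y)$. Since $\nu$ is continuous, the graph is of class $C^1$.
\end{proof}

\end{document}
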